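\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Weak $(p,p)$ Inequalities for the Square Function]{Sharp Weak $(p,p)$ Inequalities for the Dyadic Square Function, and the Complete Bellman Function for $p=1$}
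\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the weak $(p,p)$ inequality for the dyadic square function for every $1\le p\le 2$. It is the maximum of the ratio of a confluent hypergeometric function to $\frac12(|\tau+1|^p+|\tau-1|^p)$, and it is the same for functions with values in a Hilbert space. The real case $p=1$ is the theorem of Bollob\'as and Os\k{e}kowski. For $p=1$ we also compute, on their entire domains, the Bellman functions $\bM$ and $\bL$ of Holmes, Ivanisvili and Volberg. Both results come from one first order criterion for the main inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cD$ be the family of dyadic intervals, let $I_-$ and $I_+$ be the two halves of $I\in\cD$, and let $\cH\neq\{0\}$ be a real Hilbert space with norm $|\cdot|$. For $J\in\cD$ and $\varphi\in L^1(J;\cH)$, the dyadic square function is given by
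$$
S_J^2\varphi:=\sum_{I\in\cD,\ I\subseteq J}|\Delta_I\varphi|^2\unit_I,\qquad
\Delta_I\varphi:=\frac{\La\varphi\Ra_{I_+}-\La\varphi\Ra_{I_-}}{2},\qquad
\La\varphi\Ra_I:=\frac1{|I|}\int_I\varphi .
$$
The subject of this paper is the smallest constant $K$ such that
\begin{equation}\label{E:weak}
|\{S_J^2\varphi\ge\la\}|\le \frac{K}{\la^{p/2}}\int_J|\varphi|^p
\quad\text{for all }\varphi\in L^p(J;\cH)\text{ and }\la>0 .
\end{equation}
For $p=2$ orthogonality gives $K=1$. For $p=1$ and $\cH=\bR$ the answer is
$$
K=\Psi(1)\approx1.462,\quad\text{where }\ \Psi(\tau):=\tau\Phi(\tau)+e^{-\tau^2/2},\quad \Phi(\tau):=\int_0^\tau e^{-s^2/2}\,ds .
$$
Bollob\'as \cite{Bo} obtained this bound and conjectured that it is optimal, Os\k{e}kowski \cite{Os09} proved the conjecture, and Holmes, Ivanisvili and Volberg \cite{HIV} found another proof. Further accounts are in \cite{HV,VV}.

Sharp \emph{strong} type inequalities for the dyadic square function are known in certain ranges of $p$ from the work of Davis \cite{Da} and Wang \cite{Wa}. These ranges do not include the estimate of $S_J\varphi$ by $\varphi$ for $1<p<2$; see the discussion in \cite{HV}. Sharp weak type inequalities for general martingales, whose steps need not be symmetric, are due to Cox \cite{Co} and Os\k{e}kowski \cite{Os14}. That is a different extremal problem, with constant $\sqrt e$ at $p=1$. To our knowledge the best constant in \eqref{E:weak} has not been found for any $1<p<2$. Put
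\begin{equation}\label{E:PsiTheta}
\Psi_p(\tau):={}_1F_1\Big(-\frac p2;\frac12;-\frac{\tau^2}2\Big),\qquad
\Theta_p(\tau):=\frac{|\tau+1|^p+|\tau-1|^p}{2}.
\end{equation}

\begin{theorem}\label{T:main}
Let $1\le p\le2$. For every $\cH$, the best constant in \eqref{E:weak} is
$$
K_p:=\max_{\tau\ge0}\frac{\Psi_p(\tau)}{\Theta_p(\tau)} .
$$
\end{theorem}

Since $\Psi_1=\Psi$ and $\Theta_1(\tau)=\max(|\tau|,1)$, we recover $K_1=\Psi(1)$. Also $K_2=1$, and numerically $K_{3/2}\approx1.217$. We do not treat $p>2$.

\medskip

Our second result concerns the Bellman functions introduced in \cite{HIV}, where $\cH=\bR$ and $p=1$.

\begin{definition}
For $f\in\cH$, $F\ge|f|$ and $\la>0$, let
$$
\bM(f,F,\la):=\sup\Big\{\frac{|\{S_J^2\varphi\ge\la\}|}{|J|}:\ \La\varphi\Ra_J=f,\ \La|\varphi|\Ra_J=F\Big\}.
$$
\end{definition}

\begin{definition}
For $f\in\cH$, $0\le q\le1$ and $\la>0$, let
$$
\bL_p(f,q,\la):=\inf\big\{\La|\varphi|^p\Ra_J:\ \La\varphi\Ra_J=f,\ |\{S_J^2\varphi\ge\la\}|\ge q|J|\big\},\qquad \bL:=\bL_1 .
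$$
\end{definition}

Neither function depends on $J$. In \cite{HIV} the measure in the second definition is required to equal $q|J|$. This gives the same $\bL$, because the resulting infimum is non-decreasing in $q$ \cite[Proposition 2.2]{HIV}.

The values found in \cite{HIV} are those at $f=0$, those on the boundaries $F=|f|$ and $q=1$, and those on the sets where $\bM=1$ or $\bL=|f|$. The remaining region was left undetermined there. We describe it by means of one random variable. Let $B$ be a standard Brownian motion. For $x\ge0$ and $t>0$ put
\begin{equation}\label{E:rho}
\sigma:=\inf\{s\ge0:\ x+B_s\notin(0,\sqrt{t-s})\},\qquad
\rho_{x,t}:=\sqrt{t-\sigma}\;\unit_{\{x+B_\sigma=0\}} .
\end{equation}
In particular $\rho_{0,t}=\sqrt t$, and $\rho_{x,t}=0$ for $x\ge\sqrt t$.

\begin{theorem}\label{T:ML}
Let $\rho=\rho_{|f|,\la}$ and $Q(s):=\inf\{r\ge0:\bP(\rho\le r)\ge s\}$. At every point of their domains,
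\begin{align}
\bL(f,q,\la)&=|f|+\frac1{\Psi(1)}\int_0^qQ(s)\,ds,\label{E:L}\\
\bM(f,F,\la)&=\inf_{r>0}\frac{\Psi(1)(F-|f|)+\bE(r-\rho)_+}{r}.\label{E:M}
\end{align}
\end{theorem}

The law of $\rho$ is an explicit series, given in Corollary \ref{C:series}.

\medskip

Section \ref{S:sub} sets up the Bellman function method. The difficulty in this method is that the main inequality must hold for steps of every size. For $p=1$ and $q=1$ it is checked in \cite{Bo,HIV} by a case analysis. A general criterion of Barthe and Maurey \cite{BM}, in the form used in \cite{HV}, would require concavity in $\la$, which fails for our functions. Proposition \ref{P:criterion} replaces both by inequalities between first derivatives.

In Section \ref{S:sharp} we compute $\bL_p(f,1,\la)$ and deduce Theorem \ref{T:main}. The nearly extremal martingales make small steps until they reach a parabola, and then spend all the remaining square function in one step. For $p=1$ this function is the one found by Bollob\'as. Confluent hypergeometric functions and parabolic boundaries also appear in \cite{Da,Sh,Wa}. Section \ref{S:ML} contains the proof of Theorem \ref{T:ML}. The verification of the main inequality for all our candidates is postponed to Section \ref{S:proofs}.

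\section{Subsolutions and Test Functions}\label{S:sub}

\subsection{Subsolutions bound the Bellman functions}
The variable $x$ below stands for the norm of the current average, and $t$ for the amount of $S_J^2\varphi$ that is still needed to reach the level $\la$.

\begin{definition}
A \emph{$p$-subsolution} is a continuous function $W:[0,\infty)\times\bR\to[0,\infty)$ such that $W(x,t)=x^p$ for $t\le0$, and which satisfies the \emph{main inequality}
\begin{equation}\label{E:MI}
2W(|y|,t)\le W(|y+d|,t-|d|^2)+W(|y-d|,t-|d|^2),\qquad y,d\in\cH,\ t\in\bR .
\end{equation}
\end{definition}

The following is the usual Bellman induction; compare \cite[Section 2]{HIV}.

\begin{prop}\label{P:induction}
Let $p\ge1$, $\la>0$ and $c\ge0$. Let $W$ be a $p$-subsolution with $W(x,t)\le x^p+c$ for all $x\ge0$ and $t\le\la$. If $\La\varphi\Ra_J=f$ and $|\{S_J^2\varphi\ge\la\}|\ge q|J|$, then
$$
\La|\varphi|^p\Ra_J\ge W(|f|,\la)-c(1-q).
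$$
\end{prop}

\begin{proof}
Fix $\la'<\la$. For dyadic $I\subseteq J$ let $t_I:=\la'-\sum_{I\subsetneq I'\subseteq J}|\Delta_{I'}\varphi|^2$. Apply \eqref{E:MI} with $y=\La\varphi\Ra_I$, $d=\Delta_I\varphi$, $t=t_I$, and iterate $n$ times. Together with Jensen's inequality this gives
$$
|J|\,W(|f|,\la')\le\sum_{|I|=2^{-n}|J|}|I|\,W(|\La\varphi\Ra_I|,t_I)\le\int_J|\varphi|^p+c\,|A_n|,
$$
where $A_n$ is the union of the intervals of generation $n$ with $t_I>0$. The sets $A_n$ decrease to a subset of $\{S_J^2\varphi\le\la'\}$, which has measure at most $(1-q)|J|$. Let $n\to\infty$ and then $\la'\uparrow\la$.
\end{proof}

\subsection{A criterion for the main inequality}
Given $\tau_*>0$, write
$$
\Omega:=\{t>0,\ 0<x<\tau_*\sqrt t\},\qquad \Omega':=\{t>0,\ x>\tau_*\sqrt t\}.
$$

\begin{prop}\label{P:criterion}
Let $W:[0,\infty)\times\bR\to[0,\infty)$ be continuous, equal to $x^p$ for $t\le0$, and of class $C^1$ in $\Omega\cup\Omega'$. Suppose that
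\begin{equation}\label{E:A}
0\le 2xW_t\le W_x\quad\text{in }\Omega\cup\Omega',
\end{equation}
and that
\begin{equation}\label{E:B}
W_x(x,t)+2aW_t(x,t)\le W_x(x+a,t-a^2)
\end{equation}
whenever $a>0$ and both points lie in $\Omega\cup\Omega'$. Then $W$ is a $p$-subsolution.
\end{prop}

\begin{proof}
Each curve used below meets the parabola $x=\tau_*\sqrt t$ at finitely many points, so monotonicity along it can be checked by differentiation. By \eqref{E:A} and continuity, $W$ is non-decreasing in $t$, and $z\mapsto W(z,T-z^2)$ is non-decreasing on $[0,\sqrt T]$ for every $T\ge0$.

We claim that for all $v,a,s\ge0$,
\begin{equation}\label{E:scalar}
2W(v+a,s+a^2)\le W(v+2a,s)+W(v,s).
\end{equation}
By continuity we may take $s>0$. There is equality at $a=0$. The derivative in $a$ of the right side minus the left side is
$$
2\big[W_x(v+2a,s)-W_x(v+a,s+a^2)-2aW_t(v+a,s+a^2)\big],
$$
which is non-negative by \eqref{E:B}. This proves \eqref{E:scalar}.

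Now take $y,d\in\cH$ and $t\in\bR$. Replacing $d$ by $-d$ if necessary, write $|y-d|=v$ and $|y+d|=v+2a$ with $a\ge0$. Let $s:=(t-|d|^2)_+$. The triangle inequality gives $|y|\le v+a$, and the parallelogram law gives $|y|^2+|d|^2=(v+a)^2+a^2$. The two monotonicity properties, the second with $T=s+|y|^2+|d|^2$, yield
$$
W(|y|,t)\le W(|y|,s+|d|^2)\le W(v+a,s+a^2).
$$
Since $W(\cdot,s)=W(\cdot,t-|d|^2)$, inequality \eqref{E:MI} follows from \eqref{E:scalar}.
\end{proof}

For steps that stay inside $\Omega$, condition \eqref{E:B} follows from concavity in $t$. This is a first order counterpart of the criterion of \cite{BM} mentioned above.

\begin{lemma}\label{L:inside}
Suppose that $W$ is smooth in $\Omega$, and that $2W_t=W_{xx}$ and $W_{tt}\le0$ there. Then \eqref{E:B} holds whenever $x,a>0$ and $(x+a,t-a^2)\in\Omega$.
\end{lemma}

\begin{proof}
The rectangle $[x,x+a]\times[t-a^2,t]$ lies in $\Omega$. The function $\mu:=2W_t=W_{xx}$ satisfies $\mu_{xx}=2\mu_t\le0$, so it is concave in $x$ and non-increasing in $t$. Hence, for $0\le\alpha\le a$,
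$$
\frac{d}{d\alpha}W_x(x+\alpha,t-\alpha^2)=(\mu-\alpha\mu_x)(x+\alpha,t-\alpha^2)\ge\mu(x,t-\alpha^2)\ge\mu(x,t).
$$
Integrate over $[0,a]$.
\end{proof}

\subsection{Stopped random walks}
Let $r_1,r_2,\dots$ be the Rademacher functions on $J$. We regard $J$, with normalized Lebesgue measure, as a probability space.

\begin{lemma}\label{L:walk}
Let $U$ be either $\{t>0,\ |x|<\tau_*\sqrt t\}$ or $\{t>0,\ 0<x<\sqrt t\}$. Let $(x,\la)\in U$, and let $a_n>0$ tend to $0$. Let $(X_n,T_n)$ be the first point outside $U$ of the sequence
$$
\big(x+a_n(r_1+\dots+r_j),\ \la-ja_n^2\big),\qquad j=0,1,\dots,
$$
and let $(X,T)$ be the first point outside $U$ of the path $(x+B_s,\la-s)$. Then:
\begin{enumerate}[\bf1)]
\item $X_n$ is a dyadic step function with $\La X_n\Ra_J=x$ and $S_J^2X_n=\la-T_n$.
\item $T>0$ almost surely, and the pairs $(X_n,T_n)$ are uniformly bounded and converge in law to $(X,T)$.
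\end{enumerate}
\end{lemma}

\begin{proof}
Part \textbf{1)} and the boundedness are immediate. The event $T=0$ forces $B_\la=-x$, so it is null. Away from the origin, $\pd U$ consists of smooth graphs over the $t$-axis. By the strong Markov property and the law of the iterated logarithm, the path almost surely leaves $\overline U$ immediately after reaching $\pd U$. If interpolated walks converge uniformly to such a path, their exit points converge to its exit point. Donsker's theorem, combined with Skorokhod's representation \cite{Bi}, finishes the proof.
\end{proof}

We call the dyadic intervals on which the walk stops \emph{stopping intervals}. A \emph{last step} of size $h$ on such an interval $I$ means adding $h(\unit_{I_+}-\unit_{I_-})$, which increases $S_J^2$ by $h^2\unit_I$. All our test functions will be real valued with mean $|f|$. They are made $\cH$-valued by multiplying them by a unit vector $\mathbf e$ with $f=|f|\mathbf e$.

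\section{The Sharp Weak $(p,p)$ Inequality}\label{S:sharp}

The function $\Psi_p$ is the solution of
\begin{equation}\label{E:ODE}
\Psi_p''+\tau\Psi_p'=p\Psi_p,\qquad \Psi_p(0)=1,\quad\Psi_p'(0)=0 .
\end{equation}
The function $\bE|x+B_t|^p$ is even in $x$, is homogeneous, and solves the heat equation $2u_t=u_{xx}$. Its profile therefore solves the same equation, and
\begin{equation}\label{E:gauss}
t^{p/2}\Psi_p(x/\sqrt t)=\frac{\bE|x+B_t|^p}{\bE|B_1|^p}.
\end{equation}
In particular $\Psi_p>0$.

\begin{lemma}\label{L:max}
For $1\le p<2$, the ratio $\Psi_p/\Theta_p$ attains its maximum over $[0,\infty)$ at a unique point $\tau_p$. We have $\tau_1=1$, and $\tau_p>1$ for $1<p<2$.
\end{lemma}

For $p=2$ both functions equal $1+\tau^2$, and we set $\tau_2:=1$. Our candidate is
\begin{equation}\label{E:Lp}
L_p(x,t):=t^{p/2}\,b\Big(\frac{x}{\sqrt t}\Big),\qquad
b(\tau):=\begin{cases}\Psi_p(\tau)/K_p,&0\le\tau\le\tau_p,\\ \Theta_p(\tau),&\tau\ge\tau_p,\end{cases}
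\end{equation}
for $t>0$, and $L_p(x,t):=x^p$ for $t\le0$. This is a continuous function. For $t>0$ and $x\ge\tau_p\sqrt t$ it coincides with
$$
O_p(x,t):=\tfrac12\big(|x+\sqrt t|^p+|x-\sqrt t|^p\big),
$$
which is the cost of a single step of size $\sqrt t$.

\begin{prop}\label{P:Lp}
For $1\le p\le2$ the function $L_p$ has the following properties:
\begin{enumerate}[\bf1)]
\item $L_p$ is a $p$-subsolution.
\item $t^{p/2}/K_p\le L_p(x,t)\le x^p+t^{p/2}/K_p$ for all $x,t\ge0$.
\end{enumerate}
\end{prop}

Lemma \ref{L:max} and Proposition \ref{P:Lp} are proved in Section \ref{S:proofs}. Apply Proposition \ref{P:induction} with $W=L_p$ and $c=\la^{p/2}/K_p$. We obtain
\begin{equation}\label{E:lower}
\bL_p(f,q,\la)\ge L_p(|f|,\la)-(1-q)\frac{\la^{p/2}}{K_p}\ge q\,\frac{\la^{p/2}}{K_p}.
\end{equation}

\begin{theorem}\label{T:Lp}
For $1\le p\le2$ we have $\bL_p(f,1,\la)=L_p(|f|,\la)$. The infimum is approached by dyadic step functions with $S_J^2\varphi\equiv\la$.
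\end{theorem}

\begin{proof}
The lower bound is \eqref{E:lower} with $q=1$. Let $x=|f|$. If $x\ge\tau_p\sqrt\la$, a single step of size $\sqrt\la$ attains it.

Otherwise use Lemma \ref{L:walk} with $U=\{t>0,\ |x|<\tau_p\sqrt t\}$ and $a_n=\sqrt{\la/n}$, so that $T_n\ge0$. Let $\varphi_n$ be $X_n$ with a last step of size $\sqrt{T_n}$ on each stopping interval. Then $\La\varphi_n\Ra_J=x$ and $S_J^2\varphi_n\equiv\la$, and
$$
\La|\varphi_n|^p\Ra_J=\bE\,O_p(X_n,T_n)\longrightarrow\bE\,O_p(X,T).
$$
Let $H(x,t):=t^{p/2}\Psi_p(x/\sqrt t)/K_p$. We have $O_p=H$ on $\pd U$, and $H(x+B_s,\la-s)$ is a martingale by \eqref{E:gauss}. Hence $\bE\,O_p(X,T)=H(x,\la)=L_p(x,\la)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{E:lower}, inequality \eqref{E:weak} holds with $K=K_p$. Theorem \ref{T:Lp} with $f=0$ provides functions with $S_J^2\varphi_n\equiv\la$ and $\La|\varphi_n|^p\Ra_J\to\la^{p/2}/K_p$. So no smaller constant is possible.
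\end{proof}

\begin{remark}
The constant does not change if $|f|^2=|\La\varphi\Ra_J|^2$ is added to $S_J^2\varphi$. If $|f|^2\ge\la$, the inequality holds because $K_p\ge1$. Otherwise apply Proposition \ref{P:induction} at the level $\la-|f|^2$, with the same $c$, and use $L_p(|f|,\la-|f|^2)\ge L_p(0,\la)$, which is \eqref{E:MI} with $y=0$.

The proof of Proposition \ref{P:induction} uses only the symmetry of the steps. Therefore Theorem \ref{T:main} also holds for all $\cH$-valued conditionally symmetric martingales.
\end{remark}

\section{The Bellman Functions $\bM$ and $\bL$}\label{S:ML}

Throughout this section $p=1$ and $\kappa:=1/\Psi(1)$.

\subsection{A family of subsolutions}
Call $g:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is smooth, concave and non-decreasing, and $g(s)=s$ near $0$. Define
$$
V_g(x,t):=x+\kappa\,\bE g(\rho_{x,t})\quad\text{for }t>0,\qquad V_g(x,t):=x\quad\text{for }t\le0 .
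$$

\begin{prop}\label{P:Vg}
For every admissible $g$, the function $V_g$ is a $1$-subsolution. If $g(s)\equiv s$, then $V_g=L_1$.
\end{prop}

This is proved in Section \ref{Ss:Vg}.

\subsection{Proof of Theorem \ref{T:ML}}
Let $x=|f|$. We will use the identity
\begin{equation}\label{E:quantile}
\int_0^qQ(s)\,ds=\sup_{r>0}\big(rq-\bE(r-\rho)_+\big).
\end{equation}
It holds because $\bE(r-\rho)_+=\int_0^1(r-Q(s))_+\,ds\ge\int_0^q(r-Q(s))\,ds$, with equality at $r=Q(q)$, and because the expression in the supremum is continuous at $r=0$.

\smallskip\noindent\textbf{Lower bound for $\bL$.}
Fix $r>0$. Mollifying $s\mapsto\min(s,r)$ with an even kernel, we approximate it uniformly by admissible functions $g\le r$. Proposition \ref{P:induction}, with $W=V_g$ and $c=\kappa r$, gives in the limit
$$
\bL(f,q,\la)\ge x+\kappa\,\bE\min(\rho,r)-\kappa r(1-q)=x+\kappa\big(rq-\bE(r-\rho)_+\big).
$$
By \eqref{E:quantile}, this proves the inequality ``$\ge$'' in \eqref{E:L}.

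\smallskip\noindent\textbf{Upper bound for $\bL$.}
We first construct dyadic step functions $\psi_n\ge0$ and $\rho_n\ge0$ such that
\begin{equation}\label{E:psi}
\La\psi_n\Ra_J=x,\qquad S_J^2\psi_n\ge\la-\rho_n^2,\qquad \psi_n=0\ \text{ on }\{\rho_n>0\},
\end{equation}
and such that $\rho_n\to\rho$ in law and $\bP(\rho_n=0)\to\bP(\rho=0)$.

If $x=0$, take $\psi_n=0$ and $\rho_n=\sqrt\la$. If $x\ge\sqrt\la$, take $\psi_n=x+xr_1$ and $\rho_n=0$. In the remaining case use Lemma \ref{L:walk} with $U=\{t>0,\ 0<x<\sqrt t\}$ and $a_n=x/n$. The walk moves on $a_n\mathbb Z$, so at its exit either $X_n=0$, or $X_n>0$ and $X_n^2\ge T_n$. Let $\psi_n$ be $X_n$ with a last step of size $X_n$, and let $\rho_n:=\sqrt{(T_n)_+}\,\unit_{\{X_n=0\}}$. Then \eqref{E:psi} holds. Both $\rho_n$ and $\unit_{\{\rho_n=0\}}$ are functions of the exit point, and these functions are continuous on the closed set $\{x\ge0\}\setminus U$, except possibly at the origin. The required convergence follows from Lemma \ref{L:walk}.

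Let $Q_n$ be the quantile function of $\rho_n$. Partition $J$ into finitely many dyadic intervals on which $\psi_n$ and $\rho_n$ are constant. Take these intervals in order of increasing $\rho_n$, using only an initial segment of the last one, until their union $E$ has measure $q|J|$. Then
$$
\int_E\rho_n=|J|\int_0^qQ_n(s)\,ds,
$$
and $E$ is a finite or countable disjoint union of dyadic intervals $I$ on which $\psi_n$ and $\rho_n$ are constant.

Fix $\eps>0$. For each such $I$ with $\rho_n>0$, Theorem \ref{T:Lp} provides a function $\chi_I$, supported in $I$ and of mean zero, with $S_I^2\chi_I=\rho_n^2$ on $I$ and $\La|\chi_I|\Ra_I\le(\kappa+\eps)\rho_n$. The function $\varphi:=\psi_n+\sum_I\chi_I$ has mean $x$, satisfies $S_J^2\varphi\ge\la$ on $E$, and
$$
\La|\varphi|\Ra_J\le x+(\kappa+\eps)\int_0^qQ_n(s)\,ds .
$$
The functions $Q_n$ are bounded by $\sqrt\la$ and converge to $Q$ almost everywhere. This proves \eqref{E:L}.

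\smallskip\noindent\textbf{The function $\bM$.}
Here we use the inverse relationship between $\bM$ and $\bL$ from \cite[Theorem 3.1]{HIV}, with the details supplied in our setting. Let $A:=\Psi(1)(F-x)$, and let $q^*$ be the largest $q\in[0,1]$ with $\int_0^qQ\le A$. The right side of \eqref{E:M} lies in $[0,1]$, as one sees by letting $r\to\infty$. So by \eqref{E:quantile} it equals $q^*$. Formula \eqref{E:L} gives $\bM(f,F,\la)\le q^*$.

If $F=x$, then $q^*=\bP(\rho=0)$, and the functions $\psi_n$ show that $\bM(f,F,\la)\ge q^*$.

If $F>x$, take $0\le q<q^*$. Since $Q$ is non-decreasing, $\int_0^qQ\le Aq/q^*<A$. By \eqref{E:L} there is $\varphi$ with mean $f$, with $\La|\varphi|\Ra_J<F$, and with $|\{S_J^2\varphi\ge\la\}|\ge q|J|$. Take any dyadic $I\subset J$ and add to $\varphi$ the function $h(\unit_{I_+}-\unit_{I_-})\mathbf e$, with $h$ chosen by continuity so that the average of the norm becomes $F$. This changes the square function only on $I$. Hence $\bM(f,F,\la)\ge q-|I|/|J|$. Letting $|I|\to0$ and $q\uparrow q^*$ proves \eqref{E:M}. \qed

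\subsection{The law of $\rho$}
In the variables $\tau=x/\sqrt t$ and $\theta=\log\sqrt t$, the heat equation $2u_t=u_{xx}$ in the region $0<x<\sqrt t$ becomes
\begin{equation}\label{E:strip}
w_\theta=w_{\tau\tau}+\tau w_\tau,\qquad 0<\tau<1 .
\end{equation}
Let $0<\nu_1<\nu_2<\dots$ and $\xi_n$ be the eigenvalues and eigenfunctions of the Sturm--Liouville problem
$$
\xi_n''+\tau\xi_n'=-\nu_n\xi_n,\qquad \xi_n(0)=\xi_n(1)=0,\qquad \int_0^1\xi_n^2\,e^{\tau^2/2}\,d\tau=1 .
$$
Thus the $\nu_n$ are the zeros of $\nu\mapsto{}_1F_1(\frac{1+\nu}2;\frac32;-\frac12)$, and $\xi_n$ is a multiple of $\tau\,{}_1F_1(\frac{1+\nu_n}2;\frac32;-\frac{\tau^2}2)$.

\begin{corollary}\label{C:series}
Suppose that $\tau:=|f|/\sqrt\la\in(0,1)$, and let $\gamma:=F/\sqrt\la$. Then
\begin{equation}\label{E:law}
\bP(\rho\le y\sqrt\la)=\frac{\Phi(\tau)}{\Phi(1)}+\sum_{n\ge1}\frac{\xi_n'(0)\xi_n(\tau)}{\nu_n}\,y^{\nu_n},\qquad 0<y<1,
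\end{equation}
and
$$
\bM(f,F,\la)=\min\Big\{1,\ \frac{\Phi(\tau)}{\Phi(1)}+\inf_{0<y\le1}\Big[\frac{\Psi(1)(\gamma-\tau)}{y}+\sum_{n\ge1}\frac{\xi_n'(0)\xi_n(\tau)}{\nu_n(\nu_n+1)}\,y^{\nu_n}\Big]\Big\}.
$$
\end{corollary}

\begin{proof}
Let $w$ be the bounded solution of \eqref{E:strip} for $\theta>0$ with $w(0,\theta)=1$, $w(1,\theta)=0$, and zero initial values. Fix $r<\sqrt\la$. The function $w(x/\sqrt t,\log(\sqrt t/r))$ solves the heat equation for $t>r^2$, so optional stopping gives $\bP(\rho>r)=w(\tau,\log(\sqrt\la/r))$.

The stationary solution is $w_0=1-\Phi/\Phi(1)$. Two integrations by parts give $\int_0^1w_0\xi_ne^{\tau^2/2}\,d\tau=\xi_n'(0)/\nu_n$. Separation of variables now yields \eqref{E:law}.

For the second formula insert $\bE(r-\rho)_+=\int_0^r\bP(\rho\le s)\,ds$ into \eqref{E:M}. Termwise integration is justified by the standard estimates $\nu_n\asymp n^2$ and $|\xi_n'(0)\xi_n(\tau)|=O(n)$. For $r\ge\sqrt\la$ the quotient in \eqref{E:M} equals $1+(A-\bE\rho)/r$, which is monotone and tends to $1$.
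\end{proof}

In particular $\bM(f,|f|,\la)=\bP(\rho=0)=\Phi(\tau)/\Phi(1)$, in agreement with \cite[Theorem 3.2]{HIV}.

\section{Proofs of the Main Inequality for $L_p$ and $V_g$}\label{S:proofs}

For $p=2$ we have $L_2(x,t)=x^2+t_+$, and Proposition \ref{P:Lp} follows from the parallelogram law. For $p=1$, Lemma \ref{L:max} holds because $\Psi$ is increasing and $(\Psi(\tau)/\tau)'=-\tau^{-2}e^{-\tau^2/2}<0$. The case $p=1$ of Proposition \ref{P:Lp} is treated in Section \ref{Ss:Vg}.

Until then we fix $1<p<2$ and write $k(y):=|y|^p$. On $(0,\infty)$,
\begin{equation}\label{E:k}
k''>0,\qquad k'''<0,\qquad k^{(4)}>0,\qquad k^{(5)}<0 .
\end{equation}

\subsection{The point $\tau_p$}
Differentiating \eqref{E:ODE} $j$ times gives
\begin{equation}\label{E:ODEj}
\big(e^{\tau^2/2}\Psi_p^{(j+1)}\big)'=(p-j)\,e^{\tau^2/2}\Psi_p^{(j)} .
\end{equation}
Recall that $\Psi_p>0$, $\Psi_p'(0)=\Psi_p'''(0)=0$ and $\Psi_p''(0)=p$. Taking $j=0,1,2,3$ in turn, we find that on $(0,\infty)$
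\begin{equation}\label{E:signs}
\Psi_p'>0,\qquad\Psi_p''>0,\qquad\Psi_p'''<0,\qquad e^{\tau^2/2}\Psi_p^{(4)}\ \text{ is increasing}.
\end{equation}

The function $\Theta_p$ is of class $C^1$, and it is smooth on $[0,\infty)$ except at $\tau=1$. Put
$$
m_0(\tau):=p\Theta_p(\tau)-\tau\Theta_p'(\tau)=\tfrac12\big(k'(\tau+1)-k'(\tau-1)\big),\qquad D:=\Theta_p''-m_0 .
$$
For $\tau>1$, two integrations by parts give $D(\tau)=\frac14\int_{-1}^1(1-y^2)\,k^{(4)}(\tau+y)\,dy$. Hence \eqref{E:k} implies
\begin{equation}\label{E:outer}
D(\tau)\ge\tfrac13k^{(4)}(\tau+1)>0,\qquad D'<0,\qquad m_0>0,\qquad m_0'<0,\qquad m_0''>0\qquad\text{for }\tau>1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{L:max}]
The function $\omega:=e^{\tau^2/2}(\Theta_p'\Psi_p-\Theta_p\Psi_p')$ is continuous, and its sign is opposite to that of $(\Psi_p/\Theta_p)'$. We have $\omega(0)=0$, and by \eqref{E:ODE}, $\omega'=e^{\tau^2/2}\Psi_pD$ for $\tau\ne1$.

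Since $\Theta_p(1)=2^{p-1}$ and $\Theta_p'(1)=p2^{p-2}$,
$$
e^{-1/2}\omega(1)=2^{p-2}\big(p\Psi_p(1)-2\Psi_p'(1)\big)=2^{p-2}\Big(\Psi_p''(1)-\int_0^1\Psi_p''\Big)<0,
$$
because $\Psi_p''$ is decreasing. On $[0,1)$,
$$
D(\tau)=\frac{p(p-1)}2\big((1+\tau)^{p-2}+(1-\tau)^{p-2}\big)-\frac p2\big((1+\tau)^{p-1}+(1-\tau)^{p-1}\big).
$$
This function is increasing, as $y^{p-2}$ is convex and $y^{p-1}$ is concave, and $D(0)=p(p-2)<0$. So on $[0,1]$ the function $\omega$ first decreases and then increases. It follows that $\omega<0$ on $(0,1]$.

By \eqref{E:outer}, $\omega$ is strictly increasing on $[1,\infty)$ and tends to $+\infty$. It therefore has exactly one positive zero $\tau_p$, this zero exceeds $1$, and the sign changes there from negative to positive.
\end{proof}

\subsection{The function $L_p$ for $1<p<2$}
As $\tau_p$ is an interior maximum point, the function $b$ in \eqref{E:Lp} is of class $C^1$. Hence $m:=pb-\tau b'$ is continuous. For $t>0$ and $\tau=x/\sqrt t$,
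\begin{equation}\label{E:derivs}
\pd_xL_p=t^{(p-1)/2}\,b'(\tau),\qquad 2\pd_tL_p=t^{p/2-1}\,m(\tau).
\end{equation}
On $[0,\tau_p)$ we have $m=b''$, and on $(\tau_p,\infty)$ we have $m=m_0=b''-D$. By \eqref{E:signs} and \eqref{E:outer},
\begin{equation}\label{E:m}
m\ \text{ is positive and decreasing on }[0,\infty),\qquad b''\ge m\ \text{ for }\tau\neq\tau_p .
\end{equation}
The next lemma is where the $C^1$ contact at $\tau_p$ is decisive.

\begin{lemma}\label{L:key}
We have
\begin{enumerate}[\bf1)]
\item $b^{(4)}\le0$ on $[0,\tau_p)$;
\item $b'(\tau)+m(\tau)\le k'(\tau+1)$ for all $\tau\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,\tau_p)$, the differentiated forms of \eqref{E:ODE} give
\begin{equation}\label{E:b4}
b'''=(p-1)b'-\tau b'',\qquad b^{(4)}=(p-2)b''-\tau b'''=(\tau^2+p-2)\,m-(p-1)\tau b' .
\end{equation}
At $\tau=\tau_p>1$, continuity of $m$ and $b'$ gives
$$
m=\frac p2\big((\tau+1)^{p-1}-(\tau-1)^{p-1}\big),\qquad b'=\frac p2\big((\tau+1)^{p-1}+(\tau-1)^{p-1}\big).
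$$
Let $\delta:=2-p\in(0,1)$. Substitute these values in \eqref{E:b4}, using
$$
\tau^2-\delta-(1-\delta)\tau=(\tau-1)(\tau+\delta),\qquad \tau^2-\delta+(1-\delta)\tau=(\tau+1)(\tau-\delta).
$$
The result is
$$
b^{(4)}(\tau_p-)=\frac p2(\tau_p^2-1)\Big[\frac{\tau_p+\delta}{(\tau_p+1)^\delta}-\frac{\tau_p-\delta}{(\tau_p-1)^\delta}\Big].
$$
The function $y\mapsto\log\frac{\tau_p+y}{\tau_p-y}$ is convex on $[0,1]$ and vanishes at $0$. So its value at $\delta$ is at most $\delta$ times its value at $1$, which says exactly that the bracket is non-positive. By \eqref{E:signs}, $e^{\tau^2/2}b^{(4)}$ is increasing on $[0,\tau_p)$, and \textbf{1)} follows.

For $\tau\ge\tau_p$ there is equality in \textbf{2)}. On $[0,\tau_p)$, formulas \eqref{E:b4} give
$$
(1+\tau)^p\,\frac{d}{d\tau}\,\frac{b'+b''}{(1+\tau)^{p-1}}=(1+\tau)(b''+b''')-(p-1)(b'+b'')=-b^{(4)}\ge0 .
$$
Thus $(b'+m)/(1+\tau)^{p-1}$ is non-decreasing on $[0,\tau_p]$, and its value at $\tau_p$ is $p$. This proves \textbf{2)}.
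\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Lp} for $1<p<2$]
By \eqref{E:m}, $b'(\tau)\ge\int_0^\tau m\ge\tau m(\tau)\ge0$. In view of \eqref{E:derivs}, this is condition \eqref{E:A} with $\tau_*=\tau_p$. It also gives $L_p(x,t)\ge L_p(0,t)=t^{p/2}/K_p$. Next,
$$
2\pd_t\big(L_p(x,t)-L_p(0,t)\big)=t^{p/2-1}\big(m(\tau)-m(0)\big)\le0,
$$
so $L_p(x,t)-L_p(0,t)\le L_p(x,0)=x^p$. This proves part \textbf{2)} of the proposition.

By Proposition \ref{P:criterion}, it remains to check \eqref{E:B}. By homogeneity we may take $(x,t)=(\tau,1)$ with $\tau>0$. We must show that
$$
G(a):=\pd_xL_p(\tau+a,1-a^2)-b'(\tau)-a\,m(\tau)\ge0,\qquad 0\le a<1 .
$$
The function $G$ is continuous, and $G(0)=0$. The ratio $\eta:=(\tau+a)/\sqrt{1-a^2}$ increases to $\infty$ as $a\uparrow1$. Hence there is $a_0\in[0,1)$ such that the point $(\tau+a,1-a^2)$ lies in $\Omega$ for $0\le a<a_0$ and in $\Omega'$ for $a_0<a<1$.

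In $\Omega$ the function $L_p$ solves the heat equation, and $4\pd_t^2L_p=t^{p/2-2}b^{(4)}\le0$ by Lemma \ref{L:key}. So Lemma \ref{L:inside} and continuity give $G\ge0$ on $[0,a_0]$.

In $\Omega'$ we have $L_p=O_p$, and $O_p$ solves the wave equation in the variables $x$ and $\sqrt t$. Together with \eqref{E:derivs}, this gives
$$
(\pd_x^2-2\pd_t)O_p=4t\,\pd_t^2O_p=t^{p/2-1}D(x/\sqrt t),\qquad 2\pd_tO_p=t^{p/2-1}m_0(x/\sqrt t).
$$
Let $a_0<a<1$ and $s:=1-a^2$. Evaluating all derivatives at $(\tau+a,s)$, we obtain
\begin{align*}
G''(a)&=\pd_x\big[(\pd_x^2-2\pd_t)O_p+4a^2\pd_t^2O_p\big]-4a\,\pd_x^2\pd_tO_p\\
&=\Big(1+\frac{a^2}s\Big)s^{(p-3)/2}D'(\eta)-2a\,s^{p/2-2}m_0''(\eta).
\end{align*}
Since $\eta>\tau_p>1$, this is negative by \eqref{E:outer}. So $G$ is concave on $[a_0,1)$. At the endpoints, $G(a_0)\ge0$, and
$$
G(1-)=k'(\tau+1)-b'(\tau)-m(\tau)\ge0
$$
by Lemma \ref{L:key}. Hence $G\ge0$ on $[a_0,1)$ as well.
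\end{proof}

\subsection{The functions $V_g$}\label{Ss:Vg}
Now $p=1$ and $\tau_*=1$. For a function $h$ on $[0,\infty)$ write $v^h(x,t):=\bE h(\rho_{x,t})$.

\begin{proof}[Proof of Proposition \ref{P:Vg}]
Let $v:=v^g$, so that $V_g=x+\kappa v$. For $x\ge\sqrt t$ we have $v=0$ and $V_g=x$.

\smallskip\noindent\textbf{Step 1: regularity.}
The function $\sqrt t\,\Psi(x/\sqrt t)-\Psi(1)x$ extends continuously to $\overline\Omega$ and solves the heat equation in $\Omega$. It equals $\sqrt t$ at $x=0$ and vanishes on the parabola. By It\^o's formula it coincides with $v^{\mathrm{id}}$ in $\Omega$. This proves that $V_{\mathrm{id}}=L_1$.

The function $\tilde g(s):=s-g(s)$ is smooth and non-decreasing, and it vanishes near $0$. Consider \eqref{E:strip} with boundary values $\tilde g(e^\theta)$ at $\tau=0$ and $0$ at $\tau=1$, starting from zero at a time $\theta$ so negative that the boundary values vanish near it and before it. The equation is uniformly parabolic with smooth coefficients, the data are smooth, and the compatibility conditions of all orders hold. So there is a solution which is $C^\infty$ up to the boundary \cite[Chapter IV, Theorem 5.2]{LSU}. By It\^o's formula this solution is $v^{\tilde g}$, written in the variables $(\tau,\theta)$.

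Consequently $v=v^{\mathrm{id}}-v^{\tilde g}$ is smooth on $\overline\Omega\setminus\{(0,0)\}$, solves the heat equation there, and equals $v^{\mathrm{id}}$ for small $t$. Since $0\le v\le\sqrt t$, the function $V_g$ is continuous on $[0,\infty)\times\bR$.

\smallskip\noindent\textbf{Step 2: condition \eqref{E:A}.}
If $x'\le x$ and $t'\ge t$, then $\rho_{x',t'}\ge\rho_{x,t}$ on every Brownian path. Indeed, if $x+B$ reaches $0$ before its parabola, then $x'+B$ reaches $0$ no later, and stays below its own parabola until then. Therefore both $v$ and $v^{\tilde g}$ are non-increasing in $x$ and non-decreasing in $t$. Since $V_g=L_1-\kappa v^{\tilde g}$, in $\Omega$ we get
$$
0\le2x\,\pd_tV_g\le2x\,\pd_tL_1=\kappa\tau e^{-\tau^2/2}\le\kappa\Phi(\tau)=\pd_xL_1\le\pd_xV_g .
$$
In $\Omega'$ condition \eqref{E:A} is trivial.

\smallskip\noindent\textbf{Step 3: concavity in $t$.}
Let $w(\tau,\theta):=v(\tau e^\theta,e^{2\theta})$ for $0\le\tau\le1$. By Brownian scaling, $w(\tau,\theta)=\bE g(e^\theta\rho_{\tau,1})$. As $g(s)/s$ is non-increasing, so is $e^{-\theta}w$ as a function of $\theta$. Hence
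\begin{equation}\label{E:Z}
Z:=w-w_\theta=v-xv_x-2tv_t\ge0 .
\end{equation}
At $\tau=1$ we have $w=w_\theta=w_{\theta\theta}=0$. Thus $Z=0$ there, which forces $Z_\tau\le0$ there. Also, \eqref{E:strip} gives $w_{\tau\tau}=-w_\tau$ at $\tau=1$.

Since $2t\pd_t=\pd_\theta-\tau\pd_\tau$, we have in general
$$
4t^2v_{tt}=w_{\theta\theta}-2\tau w_{\tau\theta}-2w_\theta+3\tau w_\tau+\tau^2w_{\tau\tau}.
$$
On the parabola this reduces to $4t^2v_{tt}=2(w_\tau-w_{\tau\theta})=2Z_\tau\le0$.

At $x=0$ we have $v=g(\sqrt t)$, which is concave in $t$. For small $t$,
$$
4v_{tt}=v^{\mathrm{id}}_{xxxx}=t^{-3/2}(\tau^2-1)e^{-\tau^2/2}\le0 .
$$
The function $v_{tt}$ solves the heat equation. Apply the maximum principle to it in $\overline\Omega\cap\{t_0\le t\le t_1\}$, with $t_0>0$ small and $t_1$ arbitrary. We conclude that $v_{tt}\le0$ in $\Omega$.

\smallskip\noindent\textbf{Step 4: condition \eqref{E:B}.}
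If $(x+a,t-a^2)\in\Omega$, then \eqref{E:B} follows from Step 3 and Lemma \ref{L:inside}.

If this point lies in $\Omega'$, the right side of \eqref{E:B} equals $1$. For $(x,t)\in\Omega'$ the left side is also $1$. For $(x,t)\in\Omega$ we need $v_x+2av_t\le0$. As $a<\sqrt t$ and $v_t\ge0$, it suffices to prove
\begin{equation}\label{E:last}
v_x+2\sqrt t\,v_t\le0\quad\text{in }\Omega .
\end{equation}
Since $v_{xx}=2v_t\ge0$, the function $v$ is convex in $x$ on $[0,\sqrt t]$. It vanishes at $x=\sqrt t$, so $v\le-(\sqrt t-x)v_x$. Combining this with \eqref{E:Z}, we get
$$
xv_x+2tv_t\le v\le-(\sqrt t-x)v_x,
$$
which is \eqref{E:last}. By Proposition \ref{P:criterion}, $V_g$ is a $1$-subsolution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Lp} for $p=1$]
Part \textbf{1)} is Proposition \ref{P:Vg} with $g=\mathrm{id}$. The lower bound in part \textbf{2)} holds because $L_1$ is non-decreasing in $x$. The upper bound holds because $L_1(x,t)=x+\kappa\,\bE\rho_{x,t}$ and $\rho_{x,t}\le\sqrt t$.
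\end{proof}

\end{document}
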